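\documentclass[12pt]{article}
\usepackage{amsmath}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\large\bf Activated dynamics up to dimension eight\\ in the random field Ising model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Br\'ezin and De Dominicis found that below dimension eight the random field Ising model develops singular quartic interactions between several replicas, or between several times, the inverse number of replicas acting as a waiting time. Above dimension six these singularities have since been regarded as harmless, and the critical dynamics as conventional. Here the correspondence is extended to interactions of any order, which are then summed. The sum is finite, non-analytic, and the same in both formalisms. It measures the probability of regions which lack the long wavelengths of the random field. These regions order, and for $6\le d\le 8$ they make the averaged autocorrelation $C(t)$ at the critical point decay more slowly than any power of time. For $6<d<8$ we find $-\ln C\sim(\ln t)^\alpha$ with $\alpha=d(d-6)/(d-4)^2<1$, and explicit bounds on the amplitude. The law becomes $\ln t/\ln\ln t$ in dimension eight and $(1296/5\pi^2)(\ln\ln t)^3$ in dimension six. The same regions appear as a replica saddle point, in which the number of replicas is conjugate to the logarithm of the time.
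\end{abstract}

\section{Introduction}

In two articles \cite{BD1,BD2}, Br\'ezin and De Dominicis pointed out that the fluctuations of the random field Ising model (RFIM) generate quartic interactions which are absent from the usual $\phi^4$ theory. The simplest is proportional to
\begin{equation}\label{bubble}
g^2\Delta^2\int\frac{d^dp}{(p^2+r)^4},
\end{equation}
where $g$ is the coupling constant, $\Delta$ the variance of the field and $r$ the distance to the critical point. It is infrared divergent for $d<8$. With $n$ replicas it grows as $n^{-(8-d)/2}$, and in a Langevin dynamics started at time $t_0$ as $|t_0|^{(8-d)/2}$. The main result of \cite{BD2} is this correspondence between $1/n$ and $|t_0|$, for the quartic vertices at lowest order.

Later work has left these singularities with little physical role. The instability of the fixed point near six dimensions, which had been inferred from them, was not confirmed \cite{Feldman,KRT,TTB}. Between six and eight dimensions they produce no anomalous exponent \cite{BD3}. The activated dynamics proposed by Villain and Fisher \cite{VF} has been obtained from the functional renormalization group for $d<6$ \cite{BT}, and recently for the quantum model \cite{BSF}. In that approach the barrier exponent vanishes at $d=6$, and above six the slowing down is conventional, with $z=2$ \cite{BT,TT}. The thermal autocorrelation function $C(t)$ would then decay as $t^{1-d/2}$ at the critical point.

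In this work we find that, once $C(t)$ is averaged over the disorder, activation dominates up to dimension eight. At the critical point, for $6<d<8$ and at a temperature $T>0$,
\begin{equation}\label{main}
\ln C(t)\simeq-A_d\,\frac{(gT\ln t)^{\alpha}}{(g\Delta)^{q}},\qquad
q=\frac{d}{d-4},\qquad \alpha=\frac{d(d-6)}{(d-4)^2}.
\end{equation}
The number $A_d$ lies between two explicit bounds which depend only on $d$. Since $1-\alpha=2(8-d)/(d-4)^2$, the decay is slower than any power. In dimension seven $\alpha=7/9$.

The mechanism is simple. Suppressing the modes $p<\Lambda$ of the random field in some region costs a finite factor of probability per cell of side $1/\Lambda$. It lowers the local value of $r$ by about $g\Delta\Lambda^{d-4}$. The region then orders, with a condensation energy $g\Delta^2\Lambda^{d-8}$ per cell, in which one recognizes the singularity of (\ref{bubble}). Below dimension eight this energy becomes arbitrarily large for a fixed cost.

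The method is that of optimal fluctuations \cite{Lifshitz}, as used for the Griffiths phase of random magnets \cite{Griffiths}. There the disorder is removed at all wavelengths, and the exponent of $\ln t$ is $d/(d-1)>1$, so that the decay is faster than any power. (For rigorous results on this phase of the RFIM see \cite{EEGP}.) Localized replica saddle points were introduced in \cite{Dotsenko}, for the ordered phase in $d\le3$. They solve the classical equations, whereas ours is created by the sum of the singular vertices.

Our derivation is a field-theoretic one, and not a mathematical proof. The lower bound on $C(t)$, which suffices to exclude a power law, uses exact inequalities and the standard power counting about the Gaussian fixed point. The matching upper bound uses in addition the usual hypothesis of the optimal fluctuation method, which is stated in section 5.

\section{The Langevin and replica formalisms}

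The Hamiltonian, with an ultraviolet cut-off $\Lambda_0$, is
\begin{equation}
H[\phi]=\int d^dx\Big[\frac12(\nabla\phi)^2+\frac{r_0}{2}\phi^2+\frac{g}{4!}\phi^4-h\phi\Big],
\end{equation}
where $h$ is Gaussian, with zero mean and $\overline{h(x)h(y)}=\Delta\delta(x-y)$. The field obeys $\partial_t\phi=-\delta H/\delta\phi+\eta$, with a white noise of variance $2T$. We study the equilibrium function
\begin{equation}
C(t)=\overline{C_h(t)},\qquad C_h(t)=\langle\phi(0,t)\phi(0,0)\rangle-\langle\phi(0)\rangle^2 .
\end{equation}
By detailed balance it has a spectral representation
\begin{equation}\label{spectral}
C_h(t)=\int d\nu_h(\tau)\,e^{-t/\tau},\qquad d\nu_h\ge0 .
\end{equation}
Any subset of the samples therefore gives a lower bound on $C(t)$.

For $d>6$ the short wavelengths shift $r_0$ and renormalize $g$, $\Delta$ and the field by finite amounts. Everything else that they generate is irrelevant \cite{AIM}. From now on $g$, $\Delta$ and $r$ are the renormalized parameters, and the critical point is $r=0$. We write $E_p=p^2+r$ and $\int_p=\int d^dp/(2\pi)^d$.

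Let us set $\phi=\phi_h+m$, where $\phi_h$ is the response of the linear theory to the random field. In the statics $\phi_h(p)=h(p)/E_p$. In the dynamics with $\phi(t_0)=0$ there is an extra factor $1-e^{-E_p(t-t_0)}$. In both cases $m$ is governed, up to mass counterterms, by
\begin{align}
H_1[m]=\int d^dx\Big[&\frac12(\nabla m)^2+\frac12(r+U)m^2+\frac{g}{4!}m^4\nonumber\\
&+\frac g6\phi_hm^3+\frac g6\big(\phi_h^2-3\overline{\phi_h^2}\big)\phi_hm\Big],\label{H1}
\end{align}
in which
\begin{equation}
U(x)=\frac g2\big(\phi_h^2(x)-\overline{\phi_h^2}\big)
\end{equation}
is a random mass induced by the random field.

The replicated weight is $\exp(-\sum_aH_1[m_a]/T)$. The dynamical weight \cite{MSR} is $\exp(-\int dxdt\,[\hat m(\partial_tm+\delta H_1/\delta m)-T\hat m^2])$, with $\hat m$ imaginary. For times $|t|\ll|t_0|$ the field $\phi_h$ is static. The random mass then enters both weights through a factor $\exp(-\int d^dx\,U\rho)$, with
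\begin{equation}\label{rho}
\rho(x)=\frac1{2T}\sum_am_a^2(x)\qquad\mbox{or}\qquad\rho(x)=\int dt\,\hat m(x,t)m(x,t).
\end{equation}
The covariance of $\phi_h$ is respectively
\begin{equation}\label{G}
G(p)=\frac{\Delta}{E_p(E_p-n\Delta/T)}\qquad\mbox{or}\qquad
G(p)=\frac{\Delta}{E_p^2}\big(1-e^{-E_p|t_0|}\big)^2 .
\end{equation}
The first expression includes the Gaussian part of the factor $e^{-nH[\phi_h]/T}$. We take $r\ge\max(0,n\Delta/T)$.

\section{Summation of the singularities below dimension eight}

The Gaussian average $\overline{\exp(-\int U\rho)}=e^{-W[\rho]}$ adds to either action the term
\begin{equation}\label{W}
W[\rho]=\frac12{\rm Tr}\big[\ln(1+gG\rho)-gG\rho\big].
\end{equation}
This is the most singular part of the one-loop determinant, which was expanded to fourth order in the fields in \cite{BD1}. For a uniform $\rho$ its density is
\begin{equation}\label{series}
{\cal W}(\rho)=\sum_{k\ge2}\frac{(-1)^{k-1}}{2k}(g\rho)^k\int_pG(p)^k .
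\end{equation}
The term of order $k$ couples $k$ replicas, or $k$ times. In the critical region, where $r$ is of order $|n|\Delta/T$ or $1/|t_0|$, a rescaling of $p$ gives
\begin{equation}
\int_pG^k\sim|n|^{-(2k-d/2)}\qquad\mbox{or}\qquad\int_pG^k\sim|t_0|^{2k-d/2}.
\end{equation}
The case $k=2$ is that of \cite{BD2}. The correspondence thus holds for every $k$, with singularities which become worse as $k$ increases.

As for the Coleman--Weinberg potential \cite{CW}, the sum is better behaved than its terms. Both functions (\ref{G}) are bounded by $\Delta/p^4$, and tend to it when $r$, $n$ and $1/t_0$ go to zero. The function $y-\ln(1+y)$ is increasing for $y>0$, and for $y=g\Delta\rho/p^4$ it is integrable over $p$ when $4<d<8$. By dominated convergence the two formalisms have the same finite limit for $\rho>0$. We compute it from
\begin{equation}
\int_0^\infty du\,u^{s-1}\Big[\ln\Big(1+\frac1u\Big)-\frac1u\Big]=\frac{\pi}{s\sin\pi s},\qquad1<s<2,
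\end{equation}
with $s=d/4$, and find
\begin{equation}\label{Wlim}
{\cal W}(\rho)=-w_d\,(g\Delta\rho)^{d/4},\qquad w_d=\frac{\pi K_d}{2d\,|\sin(\pi d/4)|},
\end{equation}
where $K_d=2/[(4\pi)^{d/2}\Gamma(d/2)]$. The integral is dominated by momenta of order
\begin{equation}
\Lambda=(g\Delta\rho)^{1/4}.
\end{equation}
Hence $W=\int d^dx\,{\cal W}(\rho(x))$ whenever $\rho$ varies slowly on the scale $1/\Lambda$. The cut-off gives relative corrections $(\Lambda/\Lambda_0)^{8-d}$.

The divergences in $1/n$ and $t_0$ have been replaced by an attractive interaction of degree $d/2$ in the fields. For $d<8$ it dominates the quartic one at small fields.

\section{Ordered regions at the critical point}

\subsection{Their probability}

We now set $r=0$, $n=0$, $t_0=-\infty$, and take $6<d<8$. Let $P$ be the distribution of $h$. For a slowly varying $\rho(x)\ge0$ we introduce, as usual for large deviations, the tilted distribution
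\begin{equation}\label{tilt}
dP_\rho=e^{\,W[\rho]-\int U\rho}\,dP .
\end{equation}
It is Gaussian and even in $h$. The local covariance of $\phi_h$ is now $\Delta/(p^4+\Lambda^4)$, so that the modes $p<\Lambda(x)$ are suppressed. The mean value of the random mass, still denoted by $U$, is
\begin{equation}\label{Umean}
U(x)={\cal W}'(\rho)=-\frac d4\,w_d\,g\Delta\,\Lambda^{d-4}.
\end{equation}
Any smooth negative profile can be produced in this way. The exponent in (\ref{tilt}) has, under $P_\rho$, the mean value $\int({\cal W}-\rho{\cal W}')=(d/4-1)w_d\int\Lambda^d$, that is
\begin{equation}\label{I}
I[U]=c_d\int d^dx\,\Big|\frac{U}{g\Delta}\Big|^{q},\qquad
c_d=\Big(\frac d4-1\Big)w_d\Big(\frac{d\,w_d}{4}\Big)^{-q}.
\end{equation}
Its variance is $-\int\rho^2{\cal W}''=(d/4)I$. Therefore, when $I$ is large, the samples which are typical of $P_\rho$ have in the original ensemble the probability
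\begin{equation}\label{prob}
\exp\big(-I[U]+O(\sqrt{I})\big).
\end{equation}
There is no cheaper way of obtaining this profile. Indeed Markov's inequality gives $P(\int U\rho\le y)\le e^{y-W}$, which equals $e^{-I}$ for $y=\int\rho{\cal W}'$.

\subsection{Their free energy}

We now need only the \emph{typical} properties of the Gaussian ensemble $P_\rho$, and these are given by ordinary perturbation theory. Consider a profile of size $\ell$ and depth $|U|\sim\ell^{-2}$, and magnetizations such that $gm^2\sim\ell^{-2}$. Define
\begin{equation}
\varepsilon=g\Delta\,\ell^{6-d},\qquad\delta=(\Lambda\ell)^{-2}.
\end{equation}
From (\ref{Umean}),
\begin{equation}\label{delta}
\frac{gm^2}{\Lambda^2}\sim g\Delta\Lambda^{d-6}\sim\delta\sim\varepsilon^{2/(d-4)} .
\end{equation}
Both $\varepsilon$ and $\delta$ vanish when $\ell\to\infty$, at fixed $g$ and $\Delta$.

Let $F[m]$ be the free energy of a sample, measured from $m=0$, when the components of $m$ with wavelengths of order $\ell$ or more are held fixed. A graph for its quenched average has at most one line $G$ per loop \cite{AIM}. With $2j$ legs and $L$ loops it has $j+L-1$ vertices and $2L+j-2$ internal lines. Its ultraviolet part is the same as in the bulk, and is already contained in $r=0$, $g$ and $\Delta$. The remainder comes from momenta of order $\Lambda$, and contributes per unit volume
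\begin{equation}\label{count}
\frac{\Lambda^4}{g}\Big(\frac{gm^2}{\Lambda^2}\Big)^{j}\big(g\Delta\Lambda^{d-6}\big)^{L}\sim\frac{\Lambda^4}{g}\,\delta^{\,j+L}.
\end{equation}
The gradient term is of order $\delta^2\Lambda^4/g$. Only two graphs are as large: the quartic vertex ($j=2$, $L=0$) and the tadpole (\ref{Umean}) ($j=L=1$).

The remaining corrections are the following.
\begin{itemize}
\item A thermal loop has $T\Lambda^2$ in place of $\Delta$ in (\ref{count}). The expansion in the external momenta brings powers of $\delta$, and irrelevant operators bring positive powers of $\Lambda/\Lambda_0$.
\item A loop with many insertions may be dominated by momenta of order $1/\ell$. It then carries a factor $\varepsilon$, which is smaller than $\delta$.
\item The term $\int Um^2$ is a sum over $(\Lambda\ell)^d$ weakly correlated cells. Its relative fluctuation from sample to sample is $\delta^{d/4}$.
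\item The odd terms of (\ref{H1}) have zero mean. Their size is at most that of an ordinary random field energy, $(\Delta\int m^2)^{1/2}\sim\varepsilon^{1/2}\ell^{d-4}/g$.
\end{itemize}
Consequently, for a typical sample of $P_\rho$,
\begin{equation}\label{F}
F[m]=\int d^dx\Big[\frac12(\nabla m)^2+\frac12U(x)m^2+\frac g{4!}m^4\Big].
\end{equation}
This is of order $\ell^{d-4}/g$, and the relative errors vanish as a power of $1/\ell$. We call
\begin{equation}
D[U]=-\min_mF[m]
\end{equation}
the condensation energy.

\subsection{Their barrier}

A barrier may be lower than $D$, since a domain wall can cross the region. We choose a profile for which this does not happen. Let
\begin{equation}
v(x)=\frac{d(d-2)}{(1+x^2)^2},\qquad\chi(x)=(1+x^2)^{1-d/2},\qquad-\nabla^2\chi=v\chi .
\end{equation}
Stereographic projection maps the problem $-\nabla^2\psi=\lambda v\psi$ onto that of the spherical harmonics (see e.g.\ \cite{BE}). Its eigenvalues are $(2l+d)(2l+d-2)/[d(d-2)]$, $l=0,1,\dots$, and the lowest eigenfunction is $\chi$. Thus
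\begin{equation}\label{gap}
\int(\nabla\psi)^2\ge\frac{d+2}{d-2}\int v\psi^2\qquad\mbox{if}\quad\int v\chi\psi=0 .
\end{equation}
We take
\begin{equation}\label{trial}
U(x)=-\mu\,\ell^{-2}v(x/\ell),\qquad1<\mu<\frac{d+2}{d-2}.
\end{equation}
(The tail may be cut at a large fixed multiple of $\ell$. This increases $F$ and changes the integrals below as little as one wishes.)

Define the collective coordinate $X=\int d^dx\,(v\chi)(x/\ell)\,m(x)$. By (\ref{gap}), $F\ge0$ on the whole hyperplane $X=0$. On the other hand $F$ is negative for a small $m$ along $\chi(x/\ell)$. It has therefore two absolute minima $\pm m_*$, with $m_*>0$, which lie on opposite sides of the hyperplane. Every path between them climbs at least $D$.

To estimate $D$ we minimize $F$ along $\chi(x/\ell)$. With
\begin{equation}
J(k)=\int\frac{d^dx}{(1+x^2)^k}=\pi^{d/2}\,\frac{\Gamma(k-d/2)}{\Gamma(k)},
\end{equation}
we obtain
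\begin{equation}
gD\ge b\,\ell^{d-4},\qquad b=\frac32\,\frac{[(\mu-1)d(d-2)J(d)]^2}{J(2d-4)} .
\end{equation}
The cost is given by
\begin{equation}
\int|U|^q=[\mu d(d-2)]^qJ(2q)\;\ell^{\,d-2q},
\end{equation}
which converges for $d<8$. Since $d-2q=\alpha(d-4)$, the elimination of $\ell$ yields
\begin{equation}\label{Rplus}
\int|U|^q\le R_+(gD)^\alpha,\qquad R_+=[\mu d(d-2)]^q\,J(2q)\,b^{-\alpha}.
\end{equation}

Finally both wells must be populated. Under $P$ the component of $h$ along $m_*$ is an independent Gaussian variable. The difference between the free energies of the wells varies with it as $2\int hm_*$. It vanishes for a value of the order of the standard deviation, which adds to $F$ only a negligible odd term. Requiring this difference to be less than $T$ thus multiplies (\ref{prob}) by a power of $\ell$, and leaves its exponent unchanged at leading order.

\section{The decay at large times}

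\subsection{Lower bound}

Let ${\cal L}$ be the generator of the Langevin process in a given sample. It is self-adjoint and non-positive with respect to the Gibbs measure. With $\delta\phi=\phi(0)-\langle\phi(0)\rangle$ we have $C_h(t)=\|e^{t{\cal L}/2}\delta\phi\|^2$. Let $f$ be any observable with $\langle f\rangle=0$ and $\langle f^2\rangle=1$, and set
\begin{equation}
\omega=-\langle f{\cal L}f\rangle=T\int d^dx\,\Big\langle\Big(\frac{\delta f}{\delta\phi(x)}\Big)^2\Big\rangle .
\end{equation}
Since $(1-e^{-y})^2\le y$ for $y\ge0$, we have $\|(1-e^{t{\cal L}/2})f\|^2\le\omega t/2$. The Schwarz inequality then gives
\begin{equation}\label{ineq}
C_h(t)^{1/2}\ge|\langle\delta\phi\,e^{t{\cal L}/2}f\rangle|\ge|\langle\delta\phi\,f\rangle|-\big(C_h(0)\,\omega t/2\big)^{1/2}.
\end{equation}

In the samples constructed above we choose for $f$ a function of $X$ which is constant on each side of a thin slab around $X=0$, and linear inside. As the wells have comparable weights, $\langle\delta\phi\,f\rangle$ is of order $m_*(0)\sim g^{-1/2}/\ell$. Only the slab contributes to $\omega$, and its Gibbs weight is at most $e^{-D(1-o(1))/T}$.

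We now choose $\ell$ so that $D$ exceeds $T\ln t$ by an arbitrarily small fixed fraction. The last term of (\ref{ineq}) is then negligible, and $C_h(t)$ is at least of order $1/(g\ell^2)$. All the other samples contribute positively, by (\ref{spectral}). From (\ref{I}), (\ref{prob}) and (\ref{Rplus}) we conclude that
\begin{equation}\label{lower}
\ln C(t)\ge-c_dR_+\,\frac{(gT\ln t)^\alpha}{(g\Delta)^q}\,(1+o(1)).
\end{equation}
In particular $t^yC(t)\to\infty$ for every $y>0$.

\subsection{Optimality of the exponent}

Could another profile, or a strong local field, produce the same barrier at a much lower cost? Let $U$ be arbitrary, and add to (\ref{F}) any term linear in $m$. Join two configurations $m_0\pm\psi$ by the segment $m_0+u\psi$, $|u|\le1$. The free energy on this segment, minus the linear interpolation between its end values, is identically
\begin{equation}
-(1-u^2)\Big\{F[\psi]+\frac g{4!}\int\psi^2\big(6m_0^2+4um_0\psi+u^2\psi^2\big)\Big\}.
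\end{equation}
The linear term has dropped out. The last integrand is non-negative, so that this expression is at most $D[U]$. Every metastable state can therefore reach the ground state by climbing at most $D[U]$, whatever the field.

It remains to bound $D$. The positive part of $U$ only lowers it, so we may take $U\le0$. We use the sharp Sobolev inequality \cite{Sobolev},
\begin{equation}
\int(\nabla m)^2\ge S_d\,\|m\|^2_{2d/(d-2)},\qquad S_d=\pi d(d-2)\Big[\frac{\Gamma(d/2)}{\Gamma(d)}\Big]^{2/d}.
\end{equation}
Set $Y_1=\|m\|^2_{2d/(d-2)}$, $Y_2=\|m\|_4^2$ and $a=(8-d)/(d-4)$, which lies between 0 and 1. H\"older's inequality gives
\begin{equation}
\int|U|m^2\le\|U\|_q\|m\|^2_{d/2}\le\|U\|_q\,Y_1^aY_2^{1-a},
\end{equation}
and hence
\begin{equation}
-F\le\frac12\|U\|_qY_1^aY_2^{1-a}-\frac12S_dY_1-\frac g{24}Y_2^2 .
\end{equation}
The maximum over $Y_1$ is $\kappa Y_2/2-gY_2^2/24$, with
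\begin{equation}
\kappa=(1-a)(a/S_d)^{a/(1-a)}\|U\|_q^{1/(1-a)} .
\end{equation}
The maximum over $Y_2$ then gives $gD\le3\kappa^2/2$. Since $2\alpha=q(1-a)$, this reads
\begin{equation}\label{Rminus}
\int|U|^q\ge R_-(gD)^\alpha,\qquad R_-=\Big(\frac{S_d}{a}\Big)^{aq}\Big[\frac32(1-a)^2\Big]^{-\alpha}.
\end{equation}
This holds for every profile, including those which are disconnected or involve several scales.

We now make the usual hypothesis of the optimal fluctuation method: the activated part of $C(t)$ is given, to exponential accuracy, by the most probable coarse-grained free energy with a barrier $T\ln t$. Then (\ref{Rminus}) supplies the reverse of (\ref{lower}), with $R_-$ in place of $R_+$. We arrive at (\ref{main}), with
\begin{equation}
c_dR_-\le A_d\le c_dR_+ .
\end{equation}
For $d=7$ and $\mu\to9/5$ these formulae give $37<A_7/c_7<166$. When $d\to6$, and then $\mu\to1$, both $R_-$ and $R_+$ tend to $S_6^3=1152\pi^3/5$.

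\section{Replicas and the logarithm of the time}

The Mellin transform of (\ref{spectral}) is
\begin{equation}\label{Mellin}
\int_0^\infty dt\,t^{n_1-1}C(t)=\Gamma(n_1)\,\overline{\int d\nu_h(\tau)\,\tau^{n_1}} .
\end{equation}
For two degenerate wells $\tau=(Z_+Z_-)^{1/2}/Z_0$ to exponential accuracy, where $Z_\pm$ and $Z_0$ are the partition functions restricted to the wells and to the dividing surface. The average of $\tau^{n_1}$ is thus a theory with $n_1/2$ replicas in each well and $-n_1$ on the barrier. Their total number is zero. Blocks of this kind are those of the vector breaking of replica symmetry \cite{Dotsenko}.

The simplest saddle point has the fields $m$, $-m$ and $0$ in the three blocks. All odd sums $\sum_am_a^{2j+1}$ vanish, and with them the other quartic couplings of \cite{BD1}. Here $\rho=n_1m^2/2T$, and (\ref{Wlim}) gives the action
\begin{equation}\label{Srep}
{\cal S}=\frac{n_1}{T}\int\frac12(\nabla m)^2+\frac{n_1}{T}\int\frac g{4!}m^4-w_d\int\Big(\frac{n_1g\Delta m^2}{2T}\Big)^{d/4}.
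\end{equation}

The dynamics leads to the same expression. A trajectory which climbs from $\pm m$ to $0$ has $\hat m=\partial_tm/T$ (see e.g.\ \cite{LI}). Its action is the increase of free energy divided by $T$, and by (\ref{rho}) it contributes $-m^2/2T$ to $\rho$. In every term of (\ref{series}), one activated event therefore counts as $n_1=-1$.

Write (\ref{Srep}) as ${\cal S}_1+{\cal S}_2-{\cal S}_3$. Stationarity under a rescaling of $m$, and under a dilatation, requires
\begin{equation}
2{\cal S}_1+4{\cal S}_2=\frac d2{\cal S}_3,\qquad(d-2){\cal S}_1+d{\cal S}_2=d{\cal S}_3 .
\end{equation}
It follows that
\begin{equation}
(d-6)\,{\cal S}_1=(8-d)\,{\cal S}_2,\qquad{\cal S}=2{\cal S}_1/d .
\end{equation}
A localized solution is thus possible only for $6<d<8$. In this range it does exist. After rescaling, the equation is $-\nabla^2m=m^{d/2-1}-m^3$, and $-\nabla^2m=m^k-m^3$ has a positive radial solution of finite energy whenever $(d+2)/(d-2)<k<3$ \cite{BL}. Balancing the three terms, we find its size and its action:
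\begin{equation}
\ell\propto n_1^{-(d-4)/[2(8-d)]},\qquad{\cal S}\propto n_1^{-d(d-6)/[2(8-d)]}=n_1^{-\alpha/(1-\alpha)} .
\end{equation}

This solution describes an ordered region of the kind found in section 4. With $U={\cal W}'(\rho)$, its equation is $\delta F/\delta m=0$ and its action is ${\cal S}=I[U]-n_1D[U]/T$. As $I\propto D^\alpha$, stationarity with respect to the size gives $n_1=\alpha TI/D$. The barrier is a fixed fraction of $D$, and equals $T\ln t$ for the regions which relax at time $t$. The correspondence between replicas and time is therefore
\begin{equation}\label{dict}
\frac1{n_1}\propto(\ln t)^{2(8-d)/(d-4)^2}.
\end{equation}

Because $\alpha<1$, the stationary point is a maximum of ${\cal S}$ as a function of the size, and larger regions contribute more and more. Accordingly (\ref{lower}) shows that (\ref{Mellin}) diverges for every $n_1>0$, whereas perturbation theory would make it converge up to $n_1=d/2-1$. The zero-replica limit of this quantity is singular below dimension eight, even after all the vertices have been summed.

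\section{Limiting dimensions and extensions}

\emph{Dimension eight.} The integral (\ref{W}) is now logarithmic:
\begin{equation}
{\cal W}\simeq-\frac{K_8}{4}(g\Delta\rho)^2\ln\frac{\Lambda_0}{\Lambda},\qquad
I\simeq\int\frac{U^2}{K_8(g\Delta)^2\ln(\Lambda_0/\Lambda)} .
\end{equation}
The truncated profile (\ref{trial}) has $D\sim\ell^4$ and $I\sim\ell^4/\ln\ell$. Conversely, dropping the gradient in (\ref{F}) gives $gD\le\frac32\int U^2$. Thus
\begin{equation}
-\ln C(t)\sim\frac{T}{g\Delta^2}\,\frac{\ln t}{\ln\ln t},
\end{equation}
and the decay is still slower than any power. For $d>8$, ${\cal W}$ is quadratic at small $\rho$ and $I\propto\int U^2$. The same inequality shows that $I$ then grows at least linearly with $D$, so that these regions give at most a power of $t$.

\emph{Dimension six.} The coupling must be replaced by its running value, $g\Delta\simeq64\pi^3/(3\ln\ell)$ \cite{AIM}. At leading order it is the same at the scales $\ell$ and $1/\Lambda$. The parameters $\varepsilon$ and $\delta$ still vanish, as $1/\ln\ell$. Here $q=3$, $w_6=1/(768\pi^2)$ and $c_6=(512\pi^2)^2/3$.

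By the H\"older and Sobolev inequalities there is no barrier unless $\int|U|^3>S_6^3$, and (\ref{trial}) approaches this value when $\mu\to1$. Hence
\begin{equation}
I\simeq\frac{c_6S_6^3}{(g\Delta)^3}=\frac{10368}{5\pi^2}(\ln\ell)^3 .
\end{equation}
The barrier is of order $\ell^2/g$, so that $\ln\ell\simeq\frac12\ln\ln t$. We obtain a law without any parameter,
\begin{equation}
\ln C(t)\simeq-\frac{1296}{5\pi^2}\,(\ln\ln t)^3 .
\end{equation}

\emph{Approach to the critical point.} Let $6<d<8$ and $r=\xi^{-2}>0$. The construction is unchanged as long as $\ell$ is a small multiple of $\xi$. For such regions $D/T\gg I$, and the averaged relaxation time obeys
\begin{equation}
\int_0^\infty dt\,C(t)\ge\exp\big({\rm const}\;\xi^{d-4}/gT\big).
\end{equation}
In perturbation theory this integral remains finite at the critical point.

\emph{Long-range forces.} Suppose that $p^2$ is replaced by $|p|^\sigma$, with $\sigma<2$. The same counting gives ${\cal W}\propto-\rho^{d/2\sigma}$, $q=d/(d-2\sigma)$, $|U|\sim\ell^{-\sigma}$ and $D\sim\ell^{d-2\sigma}$. The exponent becomes
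\begin{equation}
\alpha=\frac{d(d-3\sigma)}{(d-2\sigma)^2},\qquad3\sigma<d<4\sigma .
\end{equation}
For a chain this covers $1/4<\sigma<1/3$, inside the range in which conventional relaxation was predicted \cite{BT}.

\section{Conclusion}

The correspondence between $1/n$ and $|t_0|$ found in \cite{BD2} extends to the vertices which couple any number of replicas, or of times. Their sum is independent of both regulators, and it generates the large deviations of the mass induced by the random field. Between six and eight dimensions these deviations produce barriers with a stretched exponential distribution. The averaged critical dynamics is then activated, according to (\ref{main}), and the number of replicas which describes it is related to the time by (\ref{dict}).

The regions responsible are rare. They do not change the static exponents, nor the value $z=2$ which governs typical relaxation, and at weak coupling they dominate $C(t)$ only at very long times. This is consistent with their absence from \cite{BT}, where the truncation retains a characteristic time but not its distribution. The exact value of $A_d$ between our two bounds remains to be determined. The upper critical dimension is six for the typical dynamics, but eight for the averaged one.

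\end{document}
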